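\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Schr\"odinger--Lohe oscillators with non-identical potentials]{Complete synchronization of Schr\"odinger--Lohe oscillators with non-identical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34D06, 35Q40, 35B40, 35P25}
\keywords{Schr\"odinger--Lohe model, quantum synchronization, generic initial data, scattering}

\begin{document}

\begin{abstract}
For the Schr\"odinger--Lohe model with potentials that differ by non-constant functions, the available results give only practical synchronization, from restricted initial data. We prove that for short-range potentials an open dense set of initial data synchronizes completely. The coupling strength need only exceed an absolute multiple of the largest difference of two potentials, whatever the number of oscillators. For two oscillators every positive coupling suffices. If the potentials are continuous and not all equal, these solutions scatter to a single free wave, so that all bound states are emptied. For arbitrary bounded differences, the same coupling condition gives practical synchronization on an open dense set. A family of standing waves shows that exceptional data exist. The main tool is a Lyapunov functional for a scalar linear system driven by the correlations of the solution.
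\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Kuramoto oscillators with different natural frequencies can lock, but their phases cannot merge. Lohe \cite{Lo} introduced a quantum version of the Kuramoto model in which phases are replaced by wave functions and frequencies by potentials. It is natural to expect that different potentials again force the oscillators to stay apart. We show that for short-range potentials the opposite is typically true.

Let $\psi_1,\dots,\psi_N$ be unit vectors in $L^2(\mathbb R^d)$, and let $H_j=-\Delta+V_j$ with real potentials $V_j$. The Schr\"odinger--Lohe model is
\begin{equation}\label{A-1}
\begin{cases}
\displaystyle \ii\partial_t\psi_j=H_j\psi_j+\frac{\ii\kappa}{N}\sum_{k=1}^N\bigl(\psi_k-\langle\psi_j,\psi_k\rangle\psi_j\bigr),\\
\psi_j(0)=\psi_j^0,\quad\|\psi_j^0\|=1,\quad j\in[N]\coloneqq\{1,\dots,N\}.
\end{cases}
\end{equation}
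Here $N\ge2$, the inner product is linear in its first argument, and $\kappa>0$ is the coupling strength (often written as $\kappa/2$). A solution \emph{synchronizes completely} if $\|\psi_i(t)-\psi_j(t)\|\to0$ as $t\to\infty$ for all $i,j$. \emph{Practical synchronization} means only that the upper limits of these distances are small when $\kappa$ is large.

Complete synchronization is known for identical potentials \cite{CH,AM}, and phase-locking is known when the potentials differ by constants \cite{AM,AR}. In both cases the correlations $\langle\psi_i,\psi_j\rangle$ solve a closed system of ordinary differential equations. That system no longer closes when $V_i-V_j$ depends on $x$. For such potentials Cho, Choi and Ha \cite{CCH} proved practical synchronization from restricted initial data, and the absence of an asymptotic phase-locking result was pointed out in \cite{AHKM}. To our knowledge the following questions have remained open, even for $N=2$:
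\begin{itemize}
\item ``At a fixed coupling strength, do oscillators with different space-dependent potentials reach a locked state? If so, which one?''
\item ``Does this happen from generic initial data, at a coupling strength independent of the data and of $N$?''
\end{itemize}
We answer both questions for short-range potentials.

\subsection*{Main results of this paper}
Set $\delta\coloneqq\max_{i,j}\|V_i-V_j\|_\infty$. There is an absolute constant $C_*$ for which the following three results hold whenever $\kappa\ge C_*\delta$.

First, with no decay assumption on the potentials, an open dense set of initial data satisfies
\[
\limsup_{t\to\infty}\max_{i,j}|1-\langle\psi_i(t),\psi_j(t)\rangle|\le\delta/\kappa
\]
(Theorem~\ref{T3.1}). Second, if $|V_j(x)|\le C(1+|x|)^{-1-\sigma}$ for some $\sigma>0$, then an open dense set of initial data synchronizes completely (Theorem~\ref{T4.1}). Third, if these potentials are also continuous and not all equal, then on an open dense set there is a unit vector $\varphi_+$, depending on the data, such that
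\[
\lim_{t\to\infty}\|\psi_j(t)-e^{\ii t\Delta}\varphi_+\|=0\quad\text{for all }j\in[N]
\]
(Theorem~\ref{T5.1}). This holds however many bound states the operators $H_j$ have. For $N=2$, the second and third results hold for every $\kappa>0$.

The mechanism is the following. A small wave packet that is shared by all oscillators and travels to infinity hardly sees the potentials. The nonlinear term in \eqref{A-1} amplifies this packet for as long as the wave functions fail to be collinear. Since its amplitude cannot exceed one, the disagreement must be integrable in time. The delicate point is that the amplification rate can vanish at configurations that are not synchronized, so no error of fixed size can be tolerated. Lemma~\ref{L4.1} supplies an exactly monotone quantity.

\subsection*{Organization of the rest of the paper}
Section~\ref{sec:2} fixes the setting and recalls earlier results. Section~\ref{sec:3} shows that generic solutions enter a trapping region. Section~\ref{sec:4} proves complete synchronization. Section~\ref{sec:5} identifies the limiting state and constructs exceptional solutions. Section~\ref{sec:6} lists remaining questions, and Appendix~\ref{app:1} checks the abstract hypotheses for concrete potentials.

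\medskip
\noindent{\bf Gallery of Notation}: We write $\av a_j\coloneqq\frac1N\sum_{j=1}^Na_j$. For a Hilbert space $\HH$, the product $\HH^N$ carries the norm $\|X\|^2=\av\|\chi_j\|^2$, where $X=(\chi_1,\dots,\chi_N)$. The orthogonal projection $\Pi$ replaces each component by the average, and $\Pi^\perp\coloneqq1-\Pi$. For $c\in\mathbb C^N$ and $\varphi\in\HH$ we put $c\varphi\coloneqq(c_1\varphi,\dots,c_N\varphi)$. Weak convergence is denoted by $\rightharpoonup$, and $D^+$ is the upper right Dini derivative.

\section{The model and previous results}\label{sec:2}
This section collects the basic identities and describes what is known.

\subsection{Framework and correlations}
In Sections~\ref{sec:2}--\ref{sec:4} we consider \eqref{A-1} under the following standing assumption.
\begin{itemize}
\item $(\mathcal F1)$: $\HH$ is an infinite-dimensional complex Hilbert space, and $H_j=H_0+V_j$, where $H_0$ is self-adjoint and the $V_j$ are bounded and self-adjoint.
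\end{itemize}
We put $\delta\coloneqq\max_{i,j}\|V_i-V_j\|$. A common potential, bounded or not, may be included in $H_0$. By rescaling time, and also space when $H_0=-\Delta$, \emph{we take $\kappa=1$ except in the statements of the theorems}.

For $\Psi=(\psi_1,\dots,\psi_N)$ define
\begin{gather*}
\zeta\coloneqq\av\psi_j,\qquad R\coloneqq\|\zeta\|,\qquad g_j\coloneqq\langle\psi_j,\zeta\rangle,\\
h_{ij}\coloneqq\langle\psi_i,\psi_j\rangle,\qquad\rho_{ij}\coloneqq|1-h_{ij}|,\qquad\rho\coloneqq\max_{i,j}\rho_{ij}.
\end{gather*}
Then \eqref{A-1} reads
\begin{equation}\label{B-1}
\dot\psi_j=-\ii H_j\psi_j+\zeta-g_j\psi_j .
\end{equation}
Solutions are understood in the mild sense. The functions $e^{\ii tH_0}\psi_j$ solve an ordinary differential equation whose right-hand side is continuous and locally Lipschitz in the unknown. They are therefore $C^1$, which justifies all differentiations of inner products below. The identity $\frac d{dt}\|\psi_j\|^2=2\re g_j\,(1-\|\psi_j\|^2)$ shows that unit norms are preserved in both time directions. Hence \eqref{B-1} defines a group $(\mathcal S_t)_{t\in\mathbb R}$ of homeomorphisms of the complete metric space
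\[
\XX\coloneqq\{\Psi\in\HH^N:\|\psi_j\|=1\text{ for all }j\}.
\]
The words open, dense and residual refer to $\XX$. On $\XX$ we have
\begin{equation}\label{B-2}
\begin{gathered}
\av g_j=R^2,\qquad|g_j|\le R,\qquad|1-g_j|\le\rho,\\
\av\|\psi_j-\zeta\|^2=1-R^2,\qquad\rho_{ij}^2\le\|\psi_i-\psi_j\|^2\le2\rho_{ij}.
\end{gathered}
\end{equation}

\begin{lemma}\label{L2.1}
Along every solution, $g_j$ and $R^2$ are Lipschitz with constant $4+\delta$, and
\begin{align}
D^+\rho_{ij}&\le\delta-\re(g_i+g_j)\,\rho_{ij},\label{B-3}\\
\frac d{dt}R^2&\ge2\Gamma-\delta,\qquad\Gamma\coloneqq\av\bigl(R^2-\re(g_j^2)\bigr).\label{B-4}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{B-1} gives
\begin{equation}\label{B-5}
\dot h_{ij}=(g_i+\overline{g_j})(1-h_{ij})-\ii\langle(V_i-V_j)\psi_i,\psi_j\rangle .
\end{equation}
The last term has modulus at most $\delta$. This proves \eqref{B-3} and the Lipschitz bounds, since $g_j$ and $R^2$ are averages of correlations. Averaging \eqref{B-5} over $i$ and $j$ gives \eqref{B-4}.
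\end{proof}

\subsection{Previous results}\label{subsec:2-2}
When every $V_i-V_j$ is a constant, \eqref{B-5} is a closed system. For identical potentials, Choi and Ha \cite{CH} proved complete synchronization from concentrated data, and Antonelli and Marcati \cite{AM} proved it when $\re g_j(0)>0$ for all $j$. For $N=2$ and $V_1-V_2\equiv\delta$ with $0<\delta<2\kappa$, it is shown in \cite{AM} that
\[
\|\psi_1(t)-\psi_2(t)\|\to\bigl|1-e^{\ii\arcsin(\delta/2\kappa)}\bigr|>0,
\]
unless $h_{12}(0)$ takes one exceptional value. Some hypothesis beyond $(\mathcal F1)$ is thus necessary for complete synchronization. Antonelli and Reynolds \cite{AR} obtained exponential phase-locking for general $N$ and constant differences.

For non-constant differences the known statement is practical synchronization \cite{CCH}; see also the recent work of Golse and Ha \cite{GH} on the mean-field limit. Our proofs do not depend on these results.

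\section{Generic entrance into a trapping region}\label{sec:3}
We first show that a solution that never enters the trapping region stays close either to incoherence or to a bipolar configuration. We then prove that these two behaviors occur only on a meagre set.

\subsection{Trapping and a trichotomy}
Set $\mathcal T_\eta\coloneqq\{\Psi\in\XX:\rho<\eta\}$. The first lemma is an estimate of the type used in \cite{CCH}.

\begin{lemma}\label{L3.1}
Let $0<\eta\le1/4$ and $\delta\le\eta$. Then $\mathcal T_\eta$ is positively invariant, and solutions in it satisfy $\limsup_{t\to\infty}\rho(t)\le\delta$.
\end{lemma}
\begin{proof}
By \eqref{B-2} and \eqref{B-3}, $D^+\rho\le\delta-\frac32\rho$ as long as $\rho\le\eta$. Both assertions follow.
\end{proof}

The next proof produces a majority cluster from the growth of the order parameter. This idea comes from the work of Ha and Ryoo \cite{HR} on the Kuramoto model. For $G\subset[N]$, put $r_G\coloneqq2|G|/N-1$, and let $s_j^G\coloneqq1$ for $j\in G$ and $s_j^G\coloneqq-1$ otherwise.

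\begin{proposition}\label{P3.1}
For every $\beta>0$ there is $\varepsilon(\beta)>0$, depending only on $\beta$, such that if $\delta\le\varepsilon(\beta)$, then every solution satisfies one of the following.
\begin{enumerate}
\item[(a)] $R(t)\le1/4$ for all $t\ge0$.
\item[(b)] There is $G\subsetneq[N]$ with $r_G\ge1/5$ such that $\max_j|g_j(t)-r_Gs_j^G|\le\beta$ for all large $t$.
\item[(c)] $\rho(t)<\beta$ for some $t\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varepsilon>0$ be small and $\delta\le\varepsilon$. In this proof, $o(1)$ denotes a quantity whose modulus is bounded by a function of $\varepsilon$ alone that tends to zero with $\varepsilon$.

\medskip\noindent$\bullet$ {\bf Step A} (Quiet times): Call $t$ \emph{quiet} if $\Gamma(t)\le\varepsilon$. At all other times, \eqref{B-4} gives $\frac d{dt}R^2\ge\varepsilon$. Since $R\le1$, it follows that
\begin{equation}\label{C-1}
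\text{for every $t$ there is a quiet time $t'\ge t$ with $R(t')\ge R(t)$.}
\end{equation}
Consider a quiet time at which $R\ge1/10$. Put $e=\zeta/R$, $x_j=\re\langle\psi_j,e\rangle$ and
\[
G_\pm\coloneqq\{j:\|\psi_j\mp e\|\le\varepsilon^{1/4}\}.
\]
We have
\[
\min_\pm\|\psi_j\mp e\|^2=2(1-|x_j|)\le2(1-x_j^2)\le2R^{-2}\bigl(R^2-\re(g_j^2)\bigr).
\]
The average of the right-hand side is at most $200\varepsilon$. So at most $200\sqrt\varepsilon N$ indices lie outside $G_+\cup G_-$. Since $R=\av x_j$, we obtain
\begin{equation}\label{C-2}
R=2|G_+|/N-1+o(1).
\end{equation}

\medskip\noindent$\bullet$ {\bf Step B} (A majority cluster): Suppose that (a) fails. By \eqref{C-1} there is a quiet time $t_1\ge0$ with $R(t_1)>1/4$. By \eqref{C-2}, the set $G_0\coloneqq G_+(t_1)$ has at least $3N/5$ elements. Fix $i\in G_0$ and put $\ell=1/24$. For small $\varepsilon$ we have $\rho_{ik}(t_1)<\ell$ for all $k\in G_0$.

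Suppose that at some time $\rho_{ik}\le\ell$ for all $k\in G_0\cup\{j\}$. By \eqref{B-2}, $\|\psi_j-\psi_k\|^2\le8\ell$ for $k\in G_0$. Hence
\[
\re g_j\ge\tfrac35(1-4\ell)-\tfrac25=\tfrac1{10},
\]
and the same bound holds for $\re g_i$. At such a time \eqref{B-3} gives
\[
D^+\rho_{ij}\le\varepsilon-\rho_{ij}/5.
\]
A first-exit argument now shows that $\max_{k\in G_0}\rho_{ik}<\ell$ for all $t\ge t_1$. In particular, $R\ge\re g_i\ge1/10$ for $t\ge t_1$. The same argument applies to each index in
\[
G\coloneqq\{j:\rho_{ij}(t)<\ell\text{ for some }t\ge t_1\}\supset G_0 .
\]
Thus there is $t_2\ge t_1$ such that, for $t\ge t_2$,
\begin{equation}\label{C-3}
\rho_{ij}(t)\le6\varepsilon\quad(j\in G),\qquad\rho_{ij}(t)\ge\ell\quad(j\notin G).
\end{equation}
If $G=[N]$, then $\rho(t_2)=o(1)$ by \eqref{B-2}, and (c) holds. From now on assume $G\ne[N]$, and write $r=r_G\ge1/5$.

\medskip\noindent$\bullet$ {\bf Step C} (The mean field follows the cluster): Consider a quiet time $t\ge t_2$. The set $G$ meets $G_+\cup G_-$, so $\psi_i=\pm e+o(1)$. The sign is $+$ because $\re g_i>0$. Then \eqref{C-3} forces $G_+\subset G$, and \eqref{C-2} gives $R\le r+o(1)$. By \eqref{C-1}, this bound holds for all $t\ge t_2$. Also $\re g_i\ge r-6\varepsilon$ by \eqref{C-3}. Therefore
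\begin{equation}\label{C-4}
\|\zeta-r\psi_i\|^2=R^2-2r\re g_i+r^2=o(1),\qquad t\ge t_2 .
\end{equation}

\medskip\noindent$\bullet$ {\bf Step D} (The other oscillators are antipodal): Let $j\notin G$ and $t\ge t_2$. By \eqref{C-4},
\[
\re(g_i+g_j)=r(1+\re h_{ij})+o(1)\ge\tfrac15(2-\rho_{ij})+o(1).
\]
Hence $D^+\rho_{ij}\le\omega-\frac15\rho_{ij}(2-\rho_{ij})$ with a constant $0<\omega=o(1)$. For small $\varepsilon$, the right-hand side is at most $\omega-\sqrt\omega/5<0$ whenever $\ell\le\rho_{ij}\le2-\sqrt\omega$. If $\rho_{ij}$ entered this interval, it would later fall below $\ell$, contrary to \eqref{C-3}. So $\rho_{ij}>2-\sqrt\omega$, and
\[
\|\psi_i+\psi_j\|^2=4-\|\psi_i-\psi_j\|^2\le4-\rho_{ij}^2=o(1).
\]
We have shown that $\psi_j=s_j^G\psi_i+o(1)$ for all $j$ and all $t\ge t_2$. Together with \eqref{C-4}, this gives (b).
\end{proof}

\subsection{Instability of incoherent and bipolar motion}
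The following lemma is where the infinite dimension of $\HH$ is used.

\begin{lemma}\label{L3.2}
Let $a\in\mathbb R^N$ and $\mu>0$. Suppose that the symmetric $N\times N$ matrix $A=\Pi-\diag(a)$ has a positive eigenvalue and no eigenvalue in $(0,2\mu)$. Then the set
\[
\mathcal A(a,\mu)\coloneqq\{\Psi^0\in\XX:\ |g_j(t)-a_j|+\delta\le\mu\text{ for all }t\ge0,\ j\in[N]\}
\]
is closed and has empty interior.
\end{lemma}
\begin{proof}
Closedness follows from the continuity of $\mathcal S_t$.

\medskip\noindent$\bullet$ {\bf Step A} (Linear expansion): For a continuous $\mathbb C^N$-valued function $g$, let $\Phi_g(t)$ be the propagator on $\HH^N$ of the linear system
\[
\dot\chi_j=-\ii H_j\chi_j+\av\chi_k-g_j(t)\chi_j.
\]
Suppose that $|g_j(t)-a_j|+\delta\le\mu$ for all $j$ and $t$. Then $X=(e^{\ii tH_1}\chi_j)_j$ satisfies $\dot X=AX+B(t)X$ with $\|B(t)\|\le\mu$. Write $X=X_++X_-$, where $X_+$ is the projection onto the positive spectral subspace of $A$. For $Q=\|X_+\|^2-\|X_-\|^2$ we get
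\[
\tfrac12\dot Q\ge2\mu\|X_+\|^2-\mu\|X\|^2=\mu Q.
\]
Let $c$ be an eigenvector of $A$ with positive eigenvalue and $\av|c_j|^2=1$. It follows that
\begin{equation}\label{C-5}
\|\Phi_g(t)\,c\varphi\|\ge e^{\mu t}\quad\text{for every unit vector }\varphi\in\HH.
\end{equation}

\medskip\noindent$\bullet$ {\bf Step B} (Weakly null perturbations): Suppose that $\Psi$ is an interior point of $\mathcal A(a,\mu)$. Choose an orthonormal sequence $(\varphi_n)$ orthogonal to $\psi_1,\dots,\psi_N$, and set
\[
\widetilde\psi_j\coloneqq\sqrt{1-\alpha^2|c_j|^2}\,\psi_j,\qquad\Psi^n\coloneqq\widetilde\Psi+\alpha c\varphi_n\in\XX .
\]
Fix $\alpha>0$ so small that $\Psi^n\in\mathcal A(a,\mu)$ for all $n$. Then fix $T$ with $\alpha e^{\mu T}>1$. Let $g^n$ be the coefficients of the solution starting at $\Psi^n$, and put $\Phi_n=\Phi_{g^n}(T)$, so that $\mathcal S_T\Psi^n=\Phi_n\Psi^n$.

By Lemma~\ref{L2.1} and the Arzel\`a--Ascoli theorem, a subsequence of $(g^n)$ converges uniformly on $[0,T]$. Along it, $\Phi_n$ converges in operator norm by Duhamel's formula. Since $\varphi_n\rightharpoonup0$, we get $\langle\Phi_n^*\Phi_n\widetilde\Psi,c\varphi_n\rangle\to0$. But \eqref{C-5} gives
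\[
1=\|\Phi_n\Psi^n\|^2\ge\alpha^2e^{2\mu T}+2\alpha\re\langle\Phi_n^*\Phi_n\widetilde\Psi,c\varphi_n\rangle ,
\]
which is impossible for large $n$.
\end{proof}

\subsection{Finite-time entrance}
\begin{theorem}\label{T3.1}
For every $\eta\in(0,1/4]$ there is a constant $C(\eta)$, depending only on $\eta$, with the following property. Suppose that $(\mathcal F1)$ holds and $\kappa\ge C(\eta)\delta$. Then the initial data whose solutions enter $\mathcal T_\eta$ in finite time form an open dense set. These solutions remain in $\mathcal T_\eta$ and satisfy
\[
\limsup_{t\to\infty}\rho(t)\le\delta/\kappa .
\]
\end{theorem}
\begin{proof}
Put $\beta=\min\{\eta,1/20\}$ and $C(\eta)=1/\min\{\beta,\varepsilon(\beta)\}$. The set in question is $\bigcup_{t\ge0}\mathcal S_{-t}\mathcal T_\eta$, which is open. Data outside it satisfy (a) or (b) of Proposition~\ref{P3.1}.

Data of type (a) lie in $\mathcal A(0,1/2)$. Lemma~\ref{L3.2} applies to this set, because $\Pi$ has the eigenvalues $0$ and $1$.

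Data of type (b) lie in $\mathcal S_{-k}\mathcal A(r_Gs^G,1/10)$ for some $k\in\mathbb N$ and some $G\subsetneq[N]$ with $r_G\ge1/5$. Consider $A=\Pi-r_G\diag(s^G)$. It equals $-r_G$ on mean-zero vectors supported in $G$, and $r_G$ on mean-zero vectors supported outside $G$. On the remaining two-dimensional space it has trace $1$ and annihilates $s^G$, so its eigenvalues there are $0$ and $1$. Hence Lemma~\ref{L3.2} applies again.

The complement of our set is therefore covered by countably many closed sets with empty interior, and Baire's theorem gives density. The last assertions follow from Lemma~\ref{L3.1}.
\end{proof}

\section{Complete synchronization}\label{sec:4}
We now assume that there are wave packets that avoid the $V_j$. For a unit vector $\varphi\in\HH$, set
\[
v_\varphi(t)\coloneqq\max_j\|V_je^{-\ii tH_0}\varphi\|.
\]
\begin{itemize}
\item $(\mathcal F2)$: There are unit vectors $\varphi_n\rightharpoonup0$ with $\int_0^\infty v_{\varphi_n}\,dt\to0$.
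\item $(\mathcal F2')$: There are unit vectors $\varphi_n\rightharpoonup0$ with $\int_0^Tv_{\varphi_n}\,dt\to0$ for every $T<\infty$.
\end{itemize}
Condition $(\mathcal F2)$ holds when $H_0=-\Delta$ and the potentials are short-range, even if only inside one open cone. The weaker condition $(\mathcal F2')$ holds when the $V_j$ tend to zero at infinity and $H_0=-\Delta+V_0$, with $V_0$ bounded or harmonic. See Appendix~\ref{app:1}.

\subsection{A Lyapunov functional for the amplitudes}
For $R>0$, define
\[
\tau_j\coloneqq1-|g_j|^2/R^2\ge0,\qquad\tau\coloneqq\av\tau_j .
\]
Along a solution, $\tau_j$ is the squared distance from $\psi_j$ to the complex line through $\zeta$. The next lemma uses only the pointwise relations \eqref{B-2}, so it can also be applied backward in time.

\begin{lemma}\label{L4.1}
There is an absolute constant $\eta_*\in(0,1/10]$ with the following property. Let $g_1,\dots,g_N$ and $R>0$ be continuous functions on $[0,T]$ such that
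\[
|g_j-1|\le\eta_*,\qquad\av g_j=R^2,\qquad|g_j|\le R.
\]
Let $y$ solve
\[
\dot y_j=m-g_jy_j,\qquad m\coloneqq\av y_j,\qquad y_j(0)=1.
\]
Then $m$ does not vanish, $|y_j/m-1|\le3\eta_*$, and
\[
|m(t)|\ge\frac12|m(s)|\exp\Bigl(\frac12\int_s^t\tau\Bigr),\qquad0\le s\le t\le T.
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta_*\le1/10$. All implied constants below are absolute.

\medskip\noindent$\bullet$ {\bf Step A} (An invariant cone): While $m\ne0$, put $x_j=y_j/m$ and $\gamma_j=g_j-1$. Then
\[
\dot m=-m\av(\gamma_kx_k),\qquad\dot x_j=-(x_j-1)-\gamma_jx_j+x_j\av(\gamma_kx_k).
\]
So $\xi=\max_j|x_j-1|$ satisfies $D^+\xi\le-\xi+\eta(1+\xi)(2+\xi)$. While $\xi\le3\eta$, this is at most $-\xi+2.99\eta$. As $\xi(0)=0$, we get $\xi<3\eta$. The equation for $m$ then shows that $m$ never vanishes. Set
\[
p_j\coloneqq\frac{\dot y_j}{y_j}=\frac1{x_j}-g_j,\qquad E\coloneqq\av|p_j|^2+\tau .
\]
The quantities $p_j$, $\tau_j$ and $E$ are all $O(\eta)$.

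\medskip\noindent$\bullet$ {\bf Step B} (The mean of the complex squares): Let $Z\coloneqq\av y_j^2=m^2(1+O(\eta))$. Since $\av\overline{g_j}=R^2$,
\[
\av\frac1{g_j}-1=\av\Bigl(\frac1{g_j}-\frac{\overline{g_j}}{R^2}\Bigr)=\av\frac{\tau_j}{g_j}.
\]
Expanding $\dot y_j^2/g_j=m^2/g_j-2my_j+g_jy_j^2$, we obtain the exact identity
\[
\frac12\dot Z=m^2-\av(g_jy_j^2)=-\av\frac{\dot y_j^2}{g_j}+m^2\av\frac{\tau_j}{g_j}.
\]
We divide by $Z$ and use $\tau_j\ge0$ to get
\begin{equation}\label{D-1}
\frac{\dot Z}{2Z}=-\av p_j^2+\tau+O(\eta)E .
\end{equation}
On the other hand, $\dot Z/(2Z)=\av(y_j^2p_j)/Z=\av p_j+O(\eta)\sqrt E$. Comparing the two expressions gives $\av p_j=O(E)+O(\eta)\sqrt E$, and hence
\begin{equation}\label{D-2}
|\av p_j|^2=O(\eta)E .
\end{equation}

\medskip\noindent$\bullet$ {\bf Step C} (The variance of the moduli): Let $l_j\coloneqq\log|y_j|$ and $M\coloneqq\av(l_j-\av l_k)^2$. By Step A, $M=O(\eta^2)$. From $m/y_j=g_j+p_j$ and $|g_j|^2=R^2(1-\tau_j)$ we find
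\begin{align*}
l_j&=\log\frac{|m|}R-\frac12\log(1-\tau_j)-\log\Bigl|1+\frac{p_j}{g_j}\Bigr|\\
&=\log\frac{|m|}R-\re p_j+O(\tau_j+\eta|p_j|).
\end{align*}
Since $\dot l_j=\re p_j$, we have $\dot M=2\av\bigl(l_j\re(p_j-\av p_k)\bigr)$. The term $\log(|m|/R)$ does not contribute to this average. The error term contributes $O(\eta)E$, by the bound $p_j=O(\eta)$ and the Cauchy--Schwarz inequality. With \eqref{D-2}, this gives
\begin{equation}\label{D-3}
\dot M=-2\av(\re p_j)^2+O(\eta)E .
\end{equation}

\medskip\noindent$\bullet$ {\bf Step D} (Monotonicity): Define $\Lambda\coloneqq\frac12\log|Z|-M$. Since $2(\re p)^2-\re(p^2)=|p|^2$, equations \eqref{D-1} and \eqref{D-3} yield
\[
\dot\Lambda=(1+O(\eta))E,\qquad\Lambda=\log|m|+O(\eta).
\]
Choose $\eta$ so small that $\dot\Lambda\ge\tau/2$ and $\bigl|\Lambda-\log|m|\bigr|\le\frac12\log2$. Integration over $[s,t]$ completes the proof.
\end{proof}

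\subsection{Integrability of the variance}
Set $C_*\coloneqq C(\eta_*)$, with $C(\cdot)$ as in Theorem~\ref{T3.1}.

\begin{proposition}\label{P4.1}
Let $\alpha\in(0,1]$, let $T>0$, and let $\varphi$ be a unit vector such that
\begin{equation}\label{D-4}
\max_j|\langle\psi_j^0,\varphi\rangle-\alpha|<\frac\alpha{10},\qquad\int_0^Tv_\varphi\,dt\le\frac{\alpha^2}{10}.
\end{equation}
Suppose that either $\rho\le\eta_*$ on $[0,T]$, or $N=2$. Then
\[
\int_0^T(1-R^2)\,dt\le K(\alpha),
\]
where $K(\alpha)$ depends only on $\alpha$.
\end{proposition}
\begin{proof}
Put $u_j\coloneqq\langle\psi_j(t),e^{-\ii tH_0}\varphi\rangle$ and $U\coloneqq\av u_j$. Then $|u_j|\le1$, and \eqref{B-1} gives
\begin{equation}\label{D-5}
\dot u_j=U-g_ju_j+f_j,\qquad|f_j|\le v_\varphi .
\end{equation}
Steps A and B treat the case $\rho\le\eta_*$, and Step C treats the case $N=2$.

\medskip\noindent$\bullet$ {\bf Step A} (Amplification): Fix $t\le T$. Let $y$ and $m$ be given by Lemma~\ref{L4.1} for the coefficients $s\mapsto g_j(t-s)$, and put $z_j(s)\coloneqq y_j(t-s)/m(t)$. On $[0,t]$ we have
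\begin{gather*}
\dot z_j=-\av z_k+g_jz_j,\qquad|z_j|\le3,\\
z_j(t)=1/m(t),\qquad\av z_j(0)=1,\qquad|z_j(0)|\le1.3 .
\end{gather*}
By \eqref{D-5}, $\frac d{ds}\av(z_ju_j)=\av(z_jf_j)$. Integrating and using \eqref{D-4}, we get
\[
\Bigl|\frac{U(t)}{m(t)}\Bigr|\ge\alpha-0.13\alpha-0.3\alpha^2\ge\frac\alpha2 .
\]
Lemma~\ref{L4.1} now gives $1\ge|U(t)|\ge\frac\alpha4\exp\bigl(\frac12\int_0^t\tau\bigr)$. Therefore
\begin{equation}\label{D-6}
|U|\ge\frac\alpha4\quad\text{on }[0,T],\qquad\int_0^T\tau\,dt\le2\log\frac4\alpha .
\end{equation}

\medskip\noindent$\bullet$ {\bf Step B} (Alignment of the phases): The vector $\psi_j-g_j\zeta/R^2$ is orthogonal to $\zeta$ and has squared norm $\tau_j$. Hence
\begin{equation}\label{D-7}
u_j=\frac{g_j}{R^2}U+w_j\quad\text{with }|w_j|^2\le\tau_j,\qquad\|\psi_j-\zeta\|^2=\tau_j+R^2\Bigl|\frac{g_j}{R^2}-1\Bigr|^2 .
\end{equation}
In particular $g_iu_j-g_ju_i=g_iw_j-g_jw_i$, so \eqref{D-5} implies
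\[
\frac d{dt}(u_i-u_j)=-(g_i+g_j)(u_i-u_j)-(g_iw_j-g_jw_i)+f_i-f_j .
\]
Since $\re(g_i+g_j)\ge1$, Young's inequality gives
\[
\frac d{dt}|u_i-u_j|^2\le-|u_i-u_j|^2+2(\tau_i+\tau_j)+8v_\varphi .
\]
Averaging over $i$ and $j$, we see that $q\coloneqq\av|u_j-U|^2$ satisfies $\dot q\le-q+2\tau+4v_\varphi$. Thus $\int_0^Tq\le2+2\int_0^T\tau$.

Finally, $(g_j/R^2-1)U=u_j-U-w_j$. So \eqref{B-2}, \eqref{D-6} and \eqref{D-7} give
\[
1-R^2\le\tau+32\alpha^{-2}(q+\tau),
\]
and the claim follows from \eqref{D-6}.

\medskip\noindent$\bullet$ {\bf Step C} (Two oscillators): With $h=h_{12}$, system \eqref{D-5} becomes
\[
\dot u_1=\tfrac12(u_2-hu_1)+f_1,\qquad\dot u_2=\tfrac12(u_1-\overline hu_2)+f_2 .
\]
For $Q\coloneqq\re(u_1\overline{u_2})$ this gives
\[
\dot Q\ge\tfrac12|u_2-hu_1|^2+\tfrac12(1-|h|^2)|u_1|^2-2v_\varphi .
\]
By \eqref{D-4}, $Q(0)\ge0.79\alpha^2$, and so $1\ge|u_1|\ge Q\ge\alpha^2/2$ on $[0,T]$. Consequently the integrals of $|u_2-hu_1|^2$ and $1-|h|^2$ are bounded in terms of $\alpha$.

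Put $w\coloneqq u_2-\overline hu_1$. Then $|w|^2\le\|\psi_2-\overline h\psi_1\|^2=1-|h|^2$, and $(\overline h-h)u_1=(u_2-hu_1)-w$. Hence the integral of $(\im h)^2$ is bounded in terms of $\alpha$, and so is the integral of $1-(\re h)^2$.

It remains to compare the last quantity with $1-R^2=\frac12(1-\re h)$. If $\re h\ge0$, then $1-R^2\le1-(\re h)^2$. If $\re h<0$, the identity $Q=|u_1|^2\re h+\re(u_1\overline w)$ forces $|w|\ge\alpha^2/2$. In both cases $1-R^2\le4\alpha^{-4}\bigl(1-(\re h)^2\bigr)$, which completes the proof.
\end{proof}

\subsection{Synchronization from generic data}
\begin{theorem}\label{T4.1}
Suppose that $(\mathcal F1)$ holds, and that either $\kappa\ge C_*\delta$ or $N=2$.
\begin{enumerate}
\item Under $(\mathcal F2)$, there is an open dense set $\mathcal G\subset\XX$ on which
\[
\int_0^\infty\max_{i,j}\|\psi_i-\psi_j\|^2\,dt<\infty,\qquad\lim_{t\to\infty}\max_{i,j}\|\psi_i(t)-\psi_j(t)\|=0 .
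\]
\item Under $(\mathcal F2')$, there is a residual set of initial data on which
\[
\liminf_{T\to\infty}\frac1T\int_0^T\max_{i,j}\|\psi_i-\psi_j\|^2\,dt=0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\mathcal T=\XX$ if $N=2$, and $\mathcal T=\mathcal T_{\eta_*}$ otherwise. By Theorem~\ref{T3.1}, $\mathcal T$ is positively invariant. Moreover, for every nonempty open $O\subset\XX$ there is $t_0\ge0$ such that the open set $O'\coloneqq\mathcal S_{t_0}O\cap\mathcal T$ is nonempty.

Fix $\Psi\in O'$, and define $\Psi^n\in\XX$ by
\[
\psi_j^n\coloneqq\frac{\sqrt{1-\alpha^2}\,\psi_j+\alpha\varphi_n}{\|\sqrt{1-\alpha^2}\,\psi_j+\alpha\varphi_n\|}.
\]
Since $\varphi_n\rightharpoonup0$, we have $\langle\psi_j^n,\varphi_n\rangle\to\alpha$ and $\lim_n\|\psi_j^n-\psi_j\|^2\le2\alpha^2$. We can therefore fix $\alpha>0$ such that, for all large $n$, the point $\Psi^n$ lies in $O'$ and satisfies the first condition of \eqref{D-4} with $\varphi=\varphi_n$. Note also that $\|\psi_i-\psi_j\|^2\le2N(1-R^2)$ by \eqref{B-2}.

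(1) Let $\mathcal U$ be the set of points of $\mathcal T$ that satisfy \eqref{D-4} with $T=\infty$ for some $\alpha$ and $\varphi$. It is open, and hence so is
\[
\mathcal G\coloneqq\bigcup_{t\ge0}\mathcal S_{-t}\,\mathcal U .
\]
By $(\mathcal F2)$, $\Psi^n\in\mathcal U$ for large $n$. So $\mathcal G$ meets $O$, and $\mathcal G$ is dense. On $\mathcal G$, Proposition~\ref{P4.1} shows that $1-R^2$ is integrable. This function is Lipschitz by Lemma~\ref{L2.1}, so it tends to zero.

(2) Let $\mathcal G_k$ be the open set of data for which $\frac1T\int_0^T(1-R^2)<1/k$ for some $T\ge k$. Choose $T\ge\max\{k,t_0+1\}$ with $(t_0+K(\alpha))/T<1/k$. By $(\mathcal F2')$, Proposition~\ref{P4.1} applies to $\Psi^n$ on $[0,T-t_0]$ for large $n$. Hence $\mathcal S_{-t_0}\Psi^n\in O\cap\mathcal G_k$. Each $\mathcal G_k$ is thus dense, and $\bigcap_k\mathcal G_k$ is the required set.
\end{proof}

\begin{remark}
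Part (2) applies, for example, to a common harmonic trap with perturbations that vanish at infinity. There, a generic solution cannot converge to a locked state with a nonzero mutual distance.
\end{remark}

\section{Scattering of the synchronized ensemble}\label{sec:5}
In this section we determine the state that the oscillators share in the limit. We assume the following.
\begin{itemize}
\item $(\mathcal F3)$: $\HH=L^2(\mathbb R^d)$ with $d\ge1$, and $H_0=-\Delta$. The potentials $V_j$ are real, continuous and not all equal, and $|V_j(x)|\le C(1+|x|)^{-1-\sigma}$ for some $\sigma>0$.
\end{itemize}
Put $H\coloneqq-\Delta+\av V_j$ and $W_j\coloneqq V_j-\av V_k$. We use three classical facts; see \cite{Ag} and \cite[Sections XIII.4, XIII.7, XIII.8 and XIII.13]{RS4}.
\begin{enumerate}
\item[(S1)] The $W_j$ are $H$-compact. The spectrum of $H$ is discrete in $(-\infty,0)$ and purely absolutely continuous in $(0,\infty)$. If $\chi$ belongs to the spectral subspace of $(0,\infty)$, then $e^{-\ii t\Delta}e^{-\ii tH}\chi$ converges as $t\to\infty$.
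\item[(S2)] For $f\in C_c((0,\infty))$ and $\chi\in\HH$,
\[
\int_{\mathbb R}\|(1+|x|)^{-1}e^{-\ii tH}f(H)\chi\|^2\,dt\le C_f\|\chi\|^2 .
\]
\item[(S3)] An eigenfunction of $H$ cannot vanish on a nonempty open set.
\end{enumerate}
Some $W_j$ is nonzero on an open set. So (S3) shows that, for $\lambda\in\mathbb R$,
\begin{equation}\label{E-1}
H_j\chi=\lambda\chi\ \text{ for all }j\quad\Longrightarrow\quad\chi=0 .
\end{equation}

\subsection{The linearly coupled system}
The operator $L\coloneqq-\ii\diag(H_j)-\Pi^\perp$ generates a contraction semigroup on $\HH^N$. Since $\frac d{dt}\|e^{tL}X\|^2=-2\|\Pi^\perp e^{tL}X\|^2$, and likewise for $L^*$, we have
\begin{equation}\label{E-2}
\int_0^\infty\|\Pi^\perp e^{tL}X\|^2dt\le\tfrac12\|X\|^2,\qquad\int_0^\infty\|\Pi^\perp e^{tL^*}X\|^2dt\le\tfrac12\|X\|^2 .
\end{equation}
In Step C below, a rational function of $L$ serves as an energy cutoff. This device comes from Simon's treatment of absorbing potentials \cite{Si}.

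\begin{lemma}\label{L5.1}
Under $(\mathcal F3)$, for every $X\in\HH^N$ the limit of $e^{-\ii t\Delta}e^{tL}X$ as $t\to\infty$ exists and has equal components.
\end{lemma}
\begin{proof}
Write $e^{tL}X=(\chi_j(t))_j$, $\zeta_X=\av\chi_j$ and $e_j=\chi_j-\zeta_X$. Then
\begin{equation}\label{E-3}
\dot\chi_j=-\ii H_j\chi_j-e_j,\qquad\dot\zeta_X=-\ii H\zeta_X-\ii\av(W_je_j).
\end{equation}
By \eqref{E-2}, $\|e_j\|^2$ is integrable. It is also Lipschitz, because $e^{\ii tH}e_j$ is bounded with bounded derivative. Hence $e_j(t)\to0$, and it suffices to prove that $e^{-\ii t\Delta}\zeta_X(t)$ converges.

\medskip\noindent$\bullet$ {\bf Step A} (Positive energies): Let $f\in C_c((0,\infty))$. By duality, (S2) gives
\[
\Bigl\|\int_{t_1}^{t_2}e^{\ii sH}f(H)W_je_j(s)\,ds\Bigr\|^2\le C\int_{t_1}^{t_2}\|e_j(s)\|^2ds .
\]
So $e^{\ii tH}f(H)\zeta_X(t)$ converges, by \eqref{E-3}. By (S1), $e^{-\ii t\Delta}f(H)\zeta_X(t)$ converges as well. In particular, $f(H)\zeta_X(t)\rightharpoonup0$.

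\medskip\noindent$\bullet$ {\bf Step B} (Weak decay): Suppose that $\zeta_X(t_n)\rightharpoonup\chi$ with $t_n\to\infty$, and let $s\ge0$. By \eqref{E-3} and $e_j\to0$,
\[
\chi_j(t_n+s)\rightharpoonup e^{-\ii sH_j}\chi,\qquad\zeta_X(t_n+s)\rightharpoonup e^{-\ii sH}\chi,
\]
and these limits coincide. Multiply by $e^{\ii\lambda s}$ and take the mean over $s\in[0,\infty)$. By the mean ergodic theorem, $1_{\{\lambda\}}(H)\chi=1_{\{\lambda\}}(H_j)\chi$ for all $j$. This vector is zero by \eqref{E-1}.

Step A also gives $1_{(0,\infty)}(H)\chi=0$. The rest of the spectrum of $H$ is countable, so $\chi=0$. Hence $e^{tL}X\rightharpoonup0$ for every $X$.

\medskip\noindent$\bullet$ {\bf Step C} (Energies near zero and infinity): If $f\in C_c((-\infty,0))$, then $f(H)$ has finite rank, so $f(H)\zeta_X(t)\to0$. By Step A and uniform approximation, $e^{-\ii t\Delta}f(H)\zeta_X(t)$ therefore converges for every continuous $f$ that vanishes at $0$ and at infinity. We use this for $f(\lambda)=-\ii\lambda(1+\ii\lambda)^{-2}$.

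Put $L_0\coloneqq-\ii H-\Pi^\perp$, with $H$ acting on each component, and set
\[
B\coloneqq L(1-L)^{-2},\qquad B_0\coloneqq L_0(1-L_0)^{-2}.
\]
Then $\Pi B_0=f(H)\Pi$. Since $B=(1-L)^{-2}-(1-L)^{-1}$, the resolvent identity and (S1) show that $B-B_0$ is compact. For $X=BY$, Step B gives
\[
e^{tL}X-B_0e^{tL}Y=(B-B_0)e^{tL}Y\to0 .
\]
Thus $\zeta_X(t)-f(H)\zeta_Y(t)\to0$, and the lemma holds for $X$ in the range of $B$.

This range is dense. Indeed, if $L^*Y=0$, then $\|\Pi^\perp Y\|^2=-\re\langle L^*Y,Y\rangle=0$, and \eqref{E-1} with $\lambda=0$ gives $Y=0$. So $B^*$ is injective. As the operators $e^{-\ii t\Delta}e^{tL}$ are contractions, the lemma follows for all $X$.
\end{proof}

\subsection{Relaxation to a free wave}
\begin{theorem}\label{T5.1}
Suppose that $(\mathcal F3)$ holds, and that either $\kappa\ge C_*\delta$ or $N=2$. Then the initial data for which there is a unit vector $\varphi_+$ with
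\begin{equation}\label{E-4}
\lim_{t\to\infty}\max_j\|\psi_j(t)-e^{\ii t\Delta}\varphi_+\|=0
\end{equation}
form an open dense subset of $\XX$.
\end{theorem}
\begin{proof}
By Appendix~\ref{app:1}, $(\mathcal F2)$ holds. We show that the set in question equals the set $\mathcal G$ constructed in the proof of Theorem~\ref{T4.1}.

Let $\Psi^0\in\mathcal G$ and $e_j=\psi_j-\zeta$. Then $\av\|e_j\|^2=1-R^2$ is integrable. Since $g_j=R^2+\langle e_j,\zeta\rangle$, equation \eqref{B-1} can be written as $\dot\Psi=L\Psi+F+F'$, where
\[
F_j=(1-R^2)\psi_j-\langle e_j,\zeta\rangle e_j,\qquad F_j'=-\langle e_j,\zeta\rangle\zeta .
\]
Here $\|F\|\in L^1(0,\infty)$, $\|F'\|\in L^2(0,\infty)$ and $F'=\Pi^\perp F'$. Duhamel's formula and the dual form of the second bound in \eqref{E-2} give
\[
\sup_{t\ge T}\|\Psi(t)-e^{(t-T)L}\Psi(T)\|\le\int_T^\infty\|F\|\,dt+\Bigl(\int_T^\infty\|F'\|^2dt\Bigr)^{1/2}.
\]
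The right-hand side tends to zero as $T\to\infty$. By Lemma~\ref{L5.1}, $e^{-\ii t\Delta}\Psi(t)$ is therefore Cauchy. Its limit has equal components of norm one, which proves \eqref{E-4}.

Conversely, assume \eqref{E-4}. Choose a unit vector $\chi$ with $\widehat\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\|\chi-\varphi_+\|<1/20$. Then $v_\chi$ is integrable, by Appendix~\ref{app:1}. For large $t$, the point $\Psi(t)$ lies in $\mathcal T$ and satisfies \eqref{D-4} with $T=\infty$, $\alpha=1$ and $\varphi=e^{\ii t\Delta}\chi$. So $\Psi^0\in\mathcal G$.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem~\ref{T5.1}, every standing wave of \eqref{A-1} is orbitally unstable, because arbitrarily close solutions tend weakly to zero. For identical potentials, synchronization gives no such conclusion: \eqref{E-1} fails at every bound state.
\end{remark}

\subsection{Exceptional solutions}
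The restriction to generic data cannot be removed, even inside the trapping region and for arbitrarily small $\delta/\kappa$.

\begin{proposition}\label{P5.1}
Let $V,W\in C_c(\mathbb R^d)$ be real, with $V$ even and $W\ne0$ odd. Suppose that $-\Delta+V$ has a negative eigenvalue. Let $N=2$, $V_1=V+sW$ and $V_2=V-sW$. For all small $s\ne0$, system \eqref{A-1} has a standing wave with $\|\psi_1(t)-\psi_2(t)\|\equiv c_s>0$, and $c_s\to0$ as $s\to0$.
\end{proposition}
\begin{proof}
Let $P$ be the orthogonal projection onto odd functions. If $\psi_1=\psi$ and $\psi_2(x)=\psi(-x)$, then $\zeta=\psi-P\psi$ and $g_1=g_2=1-\|P\psi\|^2$. Both equations of \eqref{B-1} reduce to
\[
\dot\psi=-\ii A_s\psi+\|P\psi\|^2\psi,\qquad A_s\coloneqq-\Delta+V+sW-\ii P .
\]
The normalized ground state $\phi_0$ of $-\Delta+V$ is positive and even. Its energy is a simple isolated eigenvalue of the normal operator $A_0$. By analytic perturbation theory \cite[Theorem XII.8]{RS4}, for small $s$ there are unit vectors $\phi_s\to\phi_0$ with $A_s\phi_s=\lambda_s\phi_s$. Pairing with $\phi_s$ gives $\im\lambda_s=-\|P\phi_s\|^2$. Hence $\psi=e^{-\ii t\re\lambda_s}\phi_s$ is a solution, with $c_s=2\|P\phi_s\|\to0$.

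If $P\phi_s=0$, the odd part of the eigenvalue equation reads $sW\phi_s=0$. This is impossible for small $s\ne0$, because $W\phi_s\to W\phi_0\ne0$.
\end{proof}

\section{Concluding remarks}\label{sec:6}
For distinct short-range potentials and $\kappa\ge C_*\delta$, generic Schr\"odinger--Lohe ensembles synchronize completely. They do so by transferring all their mass to a common outgoing wave. Locked states with nonzero mutual distances can exist, but they attract only a nowhere dense set of data.

Three questions remain. First, we have not optimized $C_*$, and we do not know whether a coupling condition is necessary for $N\ge3$. Second, under $(\mathcal F2')$ we obtain synchronization only in the sense of Theorem~\ref{T4.1}(2). Does the full limit hold in a harmonic trap? Third, when the potentials differ everywhere by a non-constant amount, Theorem~\ref{T3.1} gives generic trapping but does not describe the motion inside the trapping region.

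\appendix
\section{Verification of $(\mathcal F2)$ and $(\mathcal F2')$}\label{app:1}
Here $\HH=L^2(\mathbb R^d)$, and the $V_j$ are bounded real functions.

Suppose that $H_0=-\Delta$ and that $|V_j(x)|\le C(1+|x|)^{-1-\sigma}$ on a nonempty open cone $\mathcal C\subset\mathbb R^d\setminus\{0\}$. Let $\varphi$ be a unit vector with $\widehat\varphi\in C_c^\infty(\mathcal C)$, and let $\mathcal K\subset\mathcal C$ be a compact neighborhood of $2\operatorname{supp}\widehat\varphi$. Integration by parts in the Fourier integral gives
\[
|e^{\ii t\Delta}\varphi(x)|\le C_k(t+|x|)^{-k}\quad\text{for }t\ge1,\ x\notin t\mathcal K,\ k\in\mathbb N .
\]
On $t\mathcal K$ we have $|V_j|\le Ct^{-1-\sigma}$. Hence $v_\varphi(t)=O(t^{-1-\sigma})$ is integrable. The vectors $\varphi_n=e^{\ii n\Delta}\varphi$ tend weakly to zero, and $\int_0^\infty v_{\varphi_n}=\int_n^\infty v_\varphi\to0$. This proves $(\mathcal F2)$.

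Now suppose only that $V_j(x)\to0$ as $|x|\to\infty$, and let $H_0=-\Delta+V_0$. Take $\varphi_n(x)=\pi^{-d/4}e^{-|x-x_n|^2/2}$ with $|x_n|\to\infty$, so that $\varphi_n\rightharpoonup0$.
\begin{itemize}
\item If $V_0$ is bounded, then $V_j(H_0+\ii)^{-1}$ is compact and $(H_0+\ii)\varphi_n\rightharpoonup0$. So $v_{\varphi_n}(t)\to0$ for every $t$.
\item If $V_0=|x|^2$, then $|e^{-\ii tH_0}\varphi_n|$ is the same Gaussian centered at $x_n\cos2t$. So $v_{\varphi_n}(t)\to0$ for almost every $t$.
\end{itemize}
In both cases, dominated convergence gives $(\mathcal F2')$.

\end{document}
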